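\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{exa}{Example}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\OO{\mathcal O}
\def\II{\mathcal I}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\title{Jets and the Resolution of Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of Hironaka's theorem that, in characteristic zero, every ideal with control and every Rees algebra on a manifold can be resolved by blowups in smooth centers which lie in the singular locus and have normal crossings with the exceptional divisor.

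The resolution problem is recorded as a set of jets, called its {\it julienne}. The descent to a hypersurface of maximal contact leaves this set unchanged, and the set determines both the order function and its own transform under blowup. These three elementary facts replace all the machinery used in earlier proofs to glue the local descents and to carry them through blowups.
\end{abstract}

%-------------------------------------------------

\section*{Introduction}

{\small\it
Two geometers are handed the same singularity. Each cuts it with a hypersurface of her own choice and returns with an ideal in fewer variables. The ideals do not even live on the same manifold. Are we still solving the same problem? they wonder. So each writes down the short pieces of curves along which her ideal is bound to vanish to high order. The two lists are identical.
}\\

Hironaka showed in \cite{Hir64} that varieties of characteristic zero can be desingularized. The later proofs by blowups in smooth centers rest on the following statement. Let $I$ be an ideal on a manifold with a normal crossings divisor $E$, and let $c>0$ be an integer, the {\em control}. One may blow up any smooth center which has normal crossings with $E$ and along which $I$ has order at least $c$. The exceptional divisor is then added to $E$, and the $c$-th power of its ideal is divided out of the pullback of $I$. The assertion is that finitely many such steps, well chosen, bring the order of $I$ below $c$ everywhere. Phrased for Rees algebras, this is the theorem which Hauser and Schicho prove by means of their game \cite[Theorems 26 and 30]{HS}: every gallimaufry has a resolution.

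The induction behind the theorem is short. What takes room is its justification. The dimension is lowered by passing to a coefficient ideal on a hypersurface of maximal contact, which exists only locally and is not unique. One has to show that the new problem still represents the old one after any number of blowups, and that different hypersurfaces lead to the same centers.

We deal with both points by looking at jets, that is, at arcs truncated modulo a power $t^r$. Keep those jets all of whose extensions to arcs make $I$ vanish to order at least $cr$, and call the resulting set $X$. Then:
\begin{enumerate}
\item The set belonging to the transform of $I$ is given by a formula in $X$ alone.
\item The order of $I$, divided by $c$, is determined by $X$ and the dimension of the manifold carrying $I$.
\item The coefficient ideal on a hypersurface of maximal contact defines the same set $X$.
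\end{enumerate}
So the induction can be run on the sets $X$. They are global objects, and the descent in dimension does nothing to them.

The paper has four sections. The first introduces the sets of jets, and the second proves the three facts. The third carries out the induction, which completes the proof. Only Taylor's formula, Hensel's lemma and the coordinate description of a blowup are used. The fourth section reads off the resolution of Rees algebras, ideals and varieties, and ends with the winning strategy for the game of \cite{HS}, on which nothing else here depends.

%-------------------------------------------------

\section*{Comparison with earlier proofs}

The existing proofs overcome the local nature of the descent in one of two ways.

The first goes back to Hironaka \cite{Hir77}. Two local data are declared equivalent if they admit the same sequences of test transformations, among them products with a line. A specially designed sequence, known as Hironaka's trick, shows that equivalent data have the same order. This is the way taken by Villamayor \cite{Vil89,Vil92}, by Encinas and Villamayor \cite{EV00}, and, with a further kind of test blowup, by Bierstone and Milman \cite{BM97,BM08}. The trick also enters the proof of Encinas and Hauser \cite{EH}.

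The second is due to W\l odarczyk \cite{Wlo} and was developed further by Koll\'ar \cite{Kol}. The ideal is enlarged until any two hypersurfaces of maximal contact are exchanged by a formal or \'etale automorphism which preserves it. The local resolutions then agree, provided that functoriality is made part of the induction. Hauser and Schicho \cite{HS} use such automorphisms for differentially closed Rees algebras, together with a theorem extending these algebras from submanifolds. Schicho's simplified game \cite{Sch} quotes these results.

On either way one must also control derivatives under blowup, by Giraud's lemma \cite{Gir}, and prove that maximal contact and coefficient ideals persist along sequences of blowups. The simplest complete proofs known to us, those in \cite{Wlo,Kol,BM08}, all contain this step and one of the two gluing arguments.

The present proof has no test sequences, automorphisms or homogenized ideals, and it never computes the transform of a derivative. The persistence statements are absorbed by Lemma~\ref{lem:blow}, which comes down to dividing a congruence by a power of $t$. The gluing argument is replaced by Lemma~\ref{lem:ord}, which compares two sets of jets, one contained in the other. Functoriality, which \cite{Wlo,Kol,BM08} obtain in addition, is not part of the theorem of \cite{HS}; we neither need nor prove it. There are also short proofs of resolution by weighted blowups \cite{ATW,McQ,Bra}. They produce stacks and do not yield the theorem on smooth centers considered here.

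The closest earlier use of arcs is that of Bravo, Encinas and Pascual-Escudero \cite{BEP1,BEP2}. Building on the Nash multiplicity sequences of Lejeune-Jalabert and Hickel, they show that Hironaka's order function at a point of maximal multiplicity of a variety can be read from its arcs. Lemma~\ref{lem:ord} is a statement of the same kind, for all jets and with a direct proof. Valuations defined by the general arc through a jet are familiar from \cite{ELM}. What is new here, as far as we know, is to take the set of jets itself as the resolution datum, with the transformation law of Lemma~\ref{lem:blow}.

\medskip

{\it Credits.} Maximal contact and coefficient ideals are due to Hironaka and Giraud, and the formula used for the latter is Villamayor's. The induction of Section~\ref{sec:strat}, with its monomial case, its companion ideal and its treatment of old exceptional divisors, is the classical one of \cite{Hir64,Vil89,BM97}. We arrange it much as in \cite{HS}, and count as in \cite{Kol} in the monomial case. The passage from ideals to varieties is that of \cite{EV03}. The words habitat, control and tight are borrowed from \cite{HS}.

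%-------------------------------------------------

\section{Julienne}

In this section we introduce our resolution datum, the {\em julienne}.\footnote{{\em Julienne}: vegetables cut into short thin strips. Here the strips are cut from arcs.} The ground field $k$ has characteristic zero. A {\em manifold} is a smooth, separated, equidimensional $k$-scheme of finite type, possibly empty or disconnected. Submanifolds are closed, and ideals are coherent. These objects and all open sets are defined over $k$. Points are $\bar k$-points, and local coordinates and orders are taken over $\bar k$. We write $\II_Z$ for the ideal of a closed subscheme $Z$, and $\Delta^jI$ for the ideal generated by the derivatives of order $\le j$ of the sections of $I$.

\paragraph{Habitats.}
A {\em habitat} $(W,E)$ is a manifold with a reduced divisor whose irreducible components $E_i$ are smooth and cross normally. For a set $K$ of indices put $E_K=\bigcap_{i\in K}E_i$, with $E_\emptyset=W$. A submanifold $Z$ is {\em transversal} to $E$ if at each of its points there are coordinates in which $Z$ and the $E_i$ through the point are coordinate subspaces. The $E_i$ which contain $Z$ may be disregarded in checking this, because their equations can be completed to a minimal system of equations of $Z$. We call $Z$ {\em strictly transversal} if, in addition, no $E_i$ contains a component of $Z$.

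For a transversal center $Z$ we always denote the blowup by $\pi:W'\to W$ and the exceptional divisor by $F=\pi^{-1}(Z)$.\footnote{As in \cite{HS,Sch}, centers of codimension $1$ and $0$ are allowed. Blowing up a component of $W$ deletes it. A disconnected center can be blown up one component at a time.} With the reduced divisor $E'=\pi^{-1}(E\cup Z)$, the pair $(W',E')$ is a habitat. The strict transform of a submanifold $V\supseteq Z$ is a submanifold $V'$, and
\begin{equation}\label{eq:strict}
\II_{V'}=\II_V\cdot\OO_{W'}(F).
\end{equation}
If $V$ is strictly transversal to $E$, then $V'$ is strictly transversal to $E'$. These standard facts are seen in coordinates in which $Z$, $V$ and the $E_i$ are all coordinate subspaces.

\paragraph{Jets.}
Let $R=\bigcup_n\bar k[[t^{1/n}]]$ be the ring of Puiseux series, with valuation $v$. An {\em arc} of a $k$-scheme $V$ is a $k$-morphism $\Spec R\to V$. A {\em jet} $\xi$ of rational {\em length} $|\xi|=r>0$ is a $k$-morphism $\Spec R/t^rR\to V$. The underlying point is called the {\em origin}. We denote the set of all jets of $V$ by $J(V)$, so that $J(V)\subseteq J(W)$ for a subscheme $V$ of $W$.

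Let $V$ be a manifold. By Hensel's lemma, coordinates $y=(y_1,\dots,y_d)$ centered at $p$ identify the arcs with origin $p$ with the $d$-tuples in the maximal ideal of $R$. In the same way they identify the jets of length $r$ at $p$ with the $d$-tuples in the maximal ideal of $R/t^rR$. For an ideal $I$ on $V$ and an arc $\gamma$, let $v_\gamma(I)$ be the minimum of $v(f(\gamma))$ over the local sections $f$ of $I$. For $\xi\in J(V)$ put
\[
v_\xi(I)=\inf\{\,v_\gamma(I)\mid \gamma\text{ is an arc of $V$ extending }\xi\,\}.
\]

\begin{lem}[Taylor]\label{lem:taylor}
Let $\xi\in J(V)$ have length $r$ and origin $p$. For every arc $\gamma$ of $V$ extending $\xi$,
\[
v_\xi(I)=\min_{j\ge0}\,\bigl(v_\gamma(\Delta^jI)+jr\bigr).
\]
Given finitely many ideals, a single arc attains the infimum $v_\xi$ for all of them. In particular, $v_\xi(I_1I_2)=v_\xi(I_1)+v_\xi(I_2)$. Moreover $v_\xi(I)\le r\ord_pI$, with equality if $\xi$ is constant.
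\end{lem}

\begin{proof}
The arcs $\delta$ extending $\xi$ are given by $y(\delta)=y(\gamma)+t^ru$ with $u\in R^d$, and
\[
f(\delta)=\sum_\alpha\frac{1}{\alpha!}\,(\partial^\alpha f)(\gamma)\;t^{r|\alpha|}\,u^\alpha .
\]
Let $\mu$ be the minimum in the statement. For $f\in I$ all terms have valuation at least $\mu$. If $\mu<\infty$, then for some $f\in I$ the coefficient of $t^\mu$ is a non-zero polynomial in $u(0)\in\bar k^d$. Hence $v_\delta(I)=\mu$ for all $u(0)$ in a dense open set. This proves the first three assertions. For the last one take $j=\ord_pI$, and note that for smaller $j$ the ideal $\Delta^jI$ vanishes on the constant arc.
\end{proof}

\paragraph{Charts.}
A {\em chart} of dimension $d$ on an open set $U\subseteq W$ is a triple $(V,I,c)$, consisting of a submanifold $V$ of $U$ of dimension $d$ (possibly empty), an ideal $I$ on $V$ and an integer $c>0$. It defines the set
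\[
J(V,I,c)=\{\,\xi\in J(V)\mid v_\xi(I)\ge c\,|\xi|\,\}\ \subseteq\ J(U).
\]
Let $\xi\in J(V)$, and let $\gamma$ be {\em any one} arc of $V$ extending it. By Lemma~\ref{lem:taylor},
\begin{equation}\label{eq:test}
\xi\in J(V,I,c)\quad\Longleftrightarrow\quad v_\gamma(\Delta^jI)\ge(c-j)\,|\xi|\ \text{ for }0\le j<c .
\end{equation}
Thus $J(V,I,1)$ is the set of jets of the subscheme defined by $I$. We also have
\begin{equation}\label{eq:sum}
J(V,I^n,nc)=J(V,I,c),\qquad J(V,I,c)\cap J(V,N,b)=J(V,\,I^b+N^c,\,bc).
\end{equation}

\begin{defn}
A {\em julienne of dimension $d$} on a habitat $(W,E)$ is a subset $X\subseteq J(W)$ with the following property: $W$ is covered by open sets $U$ such that $X\cap J(U)=J(V,I,c)$ for some chart of dimension $d$ on $U$ with $V$ strictly transversal to $E$. These are the {\em charts of $X$}. The {\em singular locus} $\Sing X$ is the set of origins of the jets in $X$.
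\end{defn}

By \eqref{eq:test}, the ideal $\Delta^{c-1}I$ vanishes at the origin of each jet in $J(V,I,c)$. Conversely, the constant jets at a zero of this ideal belong to $J(V,I,c)$. So $X$ contains the constant jets at all points of $\Sing X$, and $\Sing X$ is the closed set given in each chart by $\{p\in V\mid\ord_pI\ge c\}$.

\begin{exa}
The ideal $(z^2+x^3)$ with control $2$ in the plane defines the set of jets with $v(z)\ge r$ and $v(x)\ge\frac23r$, where $r$ is the length. The ideal $(x^3)$ with control $2$ on the line $z=0$ defines the same set, and so does the ideal $(x^3)$ with control $2$ on the parabola $z=x^2$. This set is therefore a julienne of dimension $2$ and also of dimension $1$.
\end{exa}

%-------------------------------------------------

\section{Transcription}

We now express transforms, orders and the descent in terms of jets.

\subsection{Transforms.}

\begin{defn}
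Let $\pi:W'\to W$ be the blowup of a submanifold $Z$, and let $X\subseteq J(W)$. The {\em transform} $X'$ is the set of all $\xi\in J(W')$ with the following property: for every arc $\delta$ of $W'$ which extends $\xi$ and for which $e=v_\delta(\II_F)$ is finite, the truncation of $\pi\delta$ to length $|\xi|+e$ belongs to $X$.
\end{defn}

No chart occurs in this definition. It is local on $W$, and it commutes with intersections. By Lemma~\ref{lem:taylor} every $\xi$ has an extension $\delta$ with $e<\infty$, so $\pi$ maps origins of jets in $X'$ to origins of jets in $X$.

\begin{lem}[Blowup]\label{lem:blow}
Let $X=J(V,I,c)$ and $Z\subseteq\Sing X$. Then $X'=J(V',I',c)$, where $I'=I\cdot\OO_{V'}(cF)$ is the controlled transform of $I$.
\end{lem}

\begin{proof}
As $I$ has order at least $c$ along $Z$, $I'$ is an ideal. Let $\xi\in J(W')$ have length $r$, let $\delta$ be an extension with $e=v_\delta(\II_F)<\infty$, and let $\eta$ be the truncation of $\pi\delta$ to length $r+e$. We claim:
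\begin{quote}
$(*)$\quad Every arc $\gamma$ of $W$ extending $\eta$ lifts to an arc $\gamma'$ of $W'$ which extends $\xi$ and has $v_{\gamma'}(\II_F)=e$.
\end{quote}
Indeed, let $x_1,\dots,x_m$ generate $\II_Z$ locally, numbered so that $\delta$ lies in the affine piece of $W'$ obtained by adjoining the $x_i/x_1$. Then $x_i(\pi\delta)=t^ew_i$ with $w_i\in R$ and $w_1$ a unit. Hence $x_i(\gamma)=t^e\tilde w_i$ with $\tilde w_i\equiv w_i$ modulo $t^r$. So $\tilde w_1$ is a unit and $\tilde w_i/\tilde w_1\equiv w_i/w_1$ modulo $t^r$, which proves $(*)$.

By \eqref{eq:strict}, $\xi$ lies in $V'$ if and only if $\eta$ lies in $V$, and $\gamma'$ lies in $V'$ if and only if $\gamma$ lies in $V$. In particular $X'\subseteq J(V')$, and we may assume $\xi\in J(V')$.

Suppose that $v_\xi(I')\ge cr$. For every $\delta$ as above and every arc $\gamma$ of $V$ extending $\eta$, we get $v_\gamma(I)=v_{\gamma'}(I')+ce\ge c(r+e)$. Thus $\eta\in X$, and so $\xi\in X'$.

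Conversely, suppose that $\xi\in X'$. By Lemma~\ref{lem:taylor} we can choose $\delta$ in $V'$ with $e<\infty$ and $v_\delta(I')=v_\xi(I')$. Then $\pi\delta$ is an arc of $V$ extending $\eta\in X$. Hence $v_\xi(I')=v_{\pi\delta}(I)-ce\ge cr$.
\end{proof}

\begin{defn}
A submanifold is an {\em admissible center} for a julienne $X$ on $(W,E)$ if it is transversal to $E$ and contained in $\Sing X$. By Lemma~\ref{lem:blow}, $X'$ is then a julienne of the same dimension on $(W',E')$. A {\em resolution} of $X$ is a finite sequence of blowups in admissible centers after which the transform is empty.
\end{defn}

\subsection{Orders.}

\begin{lem}[Order]\label{lem:ord}
Let $(V_1,I_1,c_1)$ and $(V_2,I_2,c_2)$ be charts of the same dimension $d$ which define the same set $X$. Then $v_\xi(I_1)/c_1=v_\xi(I_2)/c_2$ for all $\xi\in X$. In particular, $\ord_pI_1/c_1=\ord_pI_2/c_2$ for all $p\in\Sing X$.
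\end{lem}

\begin{proof}
Both quotients are at least $|\xi|$. Let $s\ge|\xi|$ be rational, and let $P_i$ be the set of jets of $V_i$ of length $s$ which extend $\xi$. By the definitions, $v_\xi(I_i)/c_i\ge s$ means that $P_i\subseteq X$. So, by symmetry, it suffices to show that $P_1\subseteq X$ implies $P_2\subseteq X$.

If $P_1\subseteq X$, then $P_1\subseteq P_2$, because $X\subseteq J(V_2)$. Take $d$ general linear combinations $y$ of coordinates of $W$ at the origin of $\xi$. They are coordinates on both $V_1$ and $V_2$. Hence $y$ maps both $P_1$ and $P_2$ bijectively onto the set of $d$-tuples in $R/t^sR$ which reduce to $y(\xi)$. Therefore $P_1=P_2$.
\end{proof}

\subsection{Descent.}

\begin{defn}
A julienne $X$ of dimension $d$ is {\em tight} if, in its charts, $\ord_pI=c$ at every point $p$ of $\Sing X$.
\end{defn}

\begin{lem}[Descent]\label{lem:desc}
A tight julienne $X$ of dimension $d>0$ on $(W,E)$ is a julienne of dimension $d-1$ on $(W,\emptyset)$.
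\end{lem}

\begin{proof}
On the complement of $\Sing X$ take the empty chart. Let $(V,I,c)$ be a chart at a point $p\in\Sing X$. Since $\ord_pI=c$ and the characteristic is zero, some local section $z$ of $\Delta^{c-1}I$ has order $1$ at $p$. After shrinking the chart, $z$ defines a smooth hypersurface $H$ of $V$. The case $j=c-1$ of \eqref{eq:test} shows that $J(V,I,c)\subseteq J(H)$. Put
\[
C=\sum_{0\le j<c}(\Delta^jI)^{c!/(c-j)}\cdot\OO_H .
\]
Let $\xi\in J(H)$, and let $\gamma$ be any arc of $H$ extending it. By \eqref{eq:test}, $\xi\in J(V,I,c)$ if and only if $v_\gamma(C)\ge c!\,|\xi|$. Hence $J(V,I,c)=J(H,C,c!)$.
\end{proof}

%-------------------------------------------------

\section{A Resolution Strategy}\label{sec:strat}

It remains to run the classical induction. Along a sequence of blowups we usually keep the same letter for an object and its transforms. If $D=\sum a_iE_i$ has integer coefficients and $V$ is strictly transversal to $E$, then $\OO_V(-D)$ is a well-defined fractional ideal on $V$. We call a julienne $X$ {\em monomial} if there are such a divisor $D$ and a covering by charts $(V,I,c)$ of $X$, with one and the same $c$, such that $I=\OO_V(-D)$ near $\Sing X$.

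\begin{lem}[Hironaka]\label{lem:mon}
Every monomial julienne has a resolution.
\end{lem}

\begin{proof}
Let $d$ be the dimension, and assume that $S=\Sing X$ is not empty. Since $I$ is an ideal, $a_i\ge0$ whenever $E_i$ meets $S$. At the points $p$ of $V$ near $S$ we have $\ord_pI=\sum_{p\in E_i}a_i$. Call a set $K$ of indices {\em heavy} if $E_K$ meets $S$ and the weight $a(K)=\sum_{i\in K}a_i$ is at least $c$. Heavy sets exist, and they have at most $d$ elements. Among those of smallest size choose one, $K$, of largest weight. Let $n$ be the number of possible choices.

Near each of its points, the closed set $Z=S\cap E_K$ coincides with $V\cap E_K$. So it is an admissible center, and no $E_i$ with $i\notin K$ contains a component of it. Blow it up. The transform is monomial with divisor $\pi^*D-cF$. The components of $F$ are disjoint and have the coefficient $a(K)-c$. This is smaller than $a_i$ for each $i\in K$, because $K\setminus\{i\}$ is not heavy. The strict transforms of $V$ and of the $E_i$, $i\in K$, have no common point over $Z$, so the new $E_K$ misses the new singular locus.

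Consider a set $L$ which is heavy after the blowup. If it involves no component of $F$, then it was heavy before, and $L\ne K$. Otherwise it involves exactly one, and it omits some $i\in K$. Replace this component by $E_i$. As $Z\subseteq E_i$, we get a set which was heavy before, of the same size as $L$ and of larger weight. So $L$ is either larger than $K$, or of the same size and of smaller weight. Hence the triple $(d-|K|,\,a(K),\,n)\in\N^3$ drops lexicographically, until $S$ is empty.
\end{proof}

The descent forgets the divisor $E$. The next lemma restores it.

\begin{lem}[Transversality]\label{lem:old}
Assume that all juliennes of dimension $d$, on all habitats, have resolutions. Let $(W,E)$ be a habitat, and let $Y$ be a julienne of dimension $d$ on $(W,\emptyset)$. Then $Y$ has a resolution whose centers are transversal to $E$ and its successive transforms.
\end{lem}

\begin{proof}
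At each stage, $E$ consists of the strict transforms $E_1,\dots,E_m$ of its original components and of the divisor $G$ created since the start, and $Y$ is a julienne on $(W,G)$. Consider the family of all $K\subseteq\{1,\dots,m\}$ such that $E_K$ meets $\Sing Y$. Blowups can only make it smaller, and it is empty only when $Y$ is. So it suffices to remove one member.

Choose a maximal member $K$, and put $Y_K=Y\cap J(E_K)$. By \eqref{eq:sum}, a chart $(V,I,c)$ of $Y$ gives the chart $(V,\,I+\II_{E_K}^c\OO_V,\,c)$ of $Y_K$. So $Y_K$ is a julienne of dimension $d$ on $(W,G)$, and we resolve it. For a center inside $E_i$, Lemma~\ref{lem:blow} applied to $(E_i,0,1)$ gives $J(E_i)'=J(E_i')$. As transforms commute with intersections, the equality $Y_K=Y\cap J(E_K)$ holds throughout.

Each center therefore lies in $\Sing Y\cap E_K$. By the maximality of $K$, it misses the $E_i$ with $i\in\{1,\dots,m\}\setminus K$. It is transversal to $G$ and is contained in the remaining $E_i$, so it is transversal to $E$. At the end $Y_K$ is empty, and hence so is $\Sing Y\cap E_K$.
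\end{proof}

\begin{thm}\label{thm:main}
Every julienne has a resolution.
\end{thm}

\begin{proof}
We use induction on the dimension $d$ of the julienne $X$. Cover $W$ by finitely many charts $(V,I,c)$ of $X$. By \eqref{eq:sum} we can take the same $c$ for all of them. After each blowup we use the transformed charts.

The components of the manifolds $V$ on which $I=0$ consist of the points of infinite order. By Lemma~\ref{lem:ord} they glue to an admissible center. Blowing it up deletes these components from the charts. If $d=0$, we are done. In any case, all orders are finite from now on.

We keep track of a divisor $D=\sum a_iE_i$, with $a_i\in\Z$, such that in every chart
\[
I=\OO_V(-D)\cdot N
\]
for an ideal $N$ on $V$. At first $D=0$. Let $\xi\in X$, and let $x_i$ be a local equation of $E_i$. On $V$ it is a unit or a coordinate, so Lemma~\ref{lem:taylor} gives
\[
v_\xi(N)=v_\xi(I)-\sum_i a_i\min\{\,v_\gamma(x_i),\,|\xi|\,\}
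\]
for any arc $\gamma$ extending $\xi$. The sum depends only on $\xi$. By Lemma~\ref{lem:ord}, $v_\xi(N)$ is thus independent of the chart, and so is $\ord_pN$ for $p\in\Sing X$. Assume that $X$ is not empty, and let $b\in\N$ be the maximum of these orders. If $b=0$, Lemma~\ref{lem:mon} applies. So it suffices to lower $b$ when it is positive.

Put
\[
Y=\{\,\xi\in X\mid v_\xi(N)\ge b\,|\xi|\,\}.
\]
In each chart,
\begin{equation}\label{eq:comp}
Y=J(V,I,c)\cap J(V,N,b).
\end{equation}
By \eqref{eq:sum}, $Y$ is a julienne with the charts $(V,\,I^b+N^c,\,bc)$. It is tight, because $N$ has order exactly $b$ on $\Sing Y$. By Lemma~\ref{lem:desc}, the same set $Y$ is a julienne of dimension $d-1$ on $(W,\emptyset)$. By induction and Lemma~\ref{lem:old}, it becomes empty after a sequence of blowups whose centers lie in $\Sing Y$ and are transversal to $E$.

The transform of the set $Y$ does not depend on the charts used to compute it, so we may follow these blowups in the charts of dimension $d$. By \eqref{eq:comp} the first center is admissible for $X$ and for each $J(V,N,b)$. By Lemma~\ref{lem:blow}, the factorization of $I$ and equation \eqref{eq:comp} hold again after the blowup, with
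\[
N'=N\cdot\OO_{V'}(bF),\qquad D'=\pi^*D+(b-c)F .
\]
The same then applies to each further center. At the end $Y$ is empty, and \eqref{eq:comp} says that $\ord_pN<b$ at every point of $\Sing X$.
\end{proof}

%-------------------------------------------------

\section{Consequences}

\paragraph{Algebras and Ideals.}
A {\em Rees algebra} on $W$ is a locally finitely generated graded algebra $A=\bigoplus_{i\ge0}A_i$ of ideals, with $A_0=\OO_W$. Its singular locus is the set of points where each $A_i$ has order at least $i$. Its transform $A'$ under a blowup with center in this locus is generated by the ideals $A_i\cdot\OO_{W'}(iF)$ in degree $i$. Its differential closure is generated by the ideals $\Delta^jA_i$ in degree $i-j$, for $j<i$. An ideal with control $c$ is treated as the algebra which it generates in degree $c$. A {\em gallimaufry} in the sense of \cite{HS} is a differentially closed Rees algebra together with a suitable integer, and its resolutions are by definition those of the algebra.

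\begin{thm}[Hironaka]\label{thm:rees}
Let $A$ be a Rees algebra on a habitat $(W,E)$. There is a finite sequence of blowups, with transversal centers inside the successive singular loci, after which the singular locus is empty. This holds whether or not one passes to the differential closure after each blowup. In particular, every ideal with control and every gallimaufry has a resolution.
\end{thm}

\begin{proof}
Put $X_A=\bigcap_{i>0}J(W,A_i,i)$. By Lemma~\ref{lem:taylor} it suffices to intersect over ideals which generate $A$. So by \eqref{eq:sum}, $X_A$ is a julienne on $(W,E)$ with a single chart, and its singular locus is that of $A$. Lemma~\ref{lem:blow} gives $(X_A)'=X_{A'}$. By \eqref{eq:test} we have $J(W,A_i,i)\subseteq J(W,\Delta^jA_i,i-j)$, so the differential closure has the same julienne as $A$. Now apply Theorem~\ref{thm:main}.
\end{proof}

Let $I$ be an ideal which is non-zero on every component of $W$, and resolve it with control $1$. The last transform is the unit ideal. So the pullback of $I$ has become a monomial in the exceptional divisors, which is the principalization of $I$.

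\paragraph{Varieties.}
The same sequence of blowups, stopped in time, resolves a subvariety.

\begin{cor}
Let $T$ be an integral closed subscheme of a manifold $W$. There is a finite sequence of blowups in transversal centers, all lying over the non-smooth points of $T$, after which the strict transform of $T$ is smooth and transversal to the exceptional divisor.
\end{cor}

\begin{proof}
Let $X$ be a julienne of dimension $d$ on a habitat $(W,E)$. Suppose that over an open set $U$ disjoint from $E$ it equals $J(T_0)$, for a non-empty connected submanifold $T_0$ of $U$. We claim that, in the resolution constructed above, the first center $Z$ which meets $U$ satisfies $Z\cap U=T_0$.

Up to that moment nothing changes over $U$. There, along with $(V,I,c)$, also $(V,\II_{T_0}\OO_V,1)$ is a chart of $X$. By Lemma~\ref{lem:ord}, the order of $I$ at the points of $T_0$ is infinite if $\dim T_0=d$, and is $c$ otherwise. In the first case the initial blowup proves the claim. In the second case $N=I$ over $U$. So the steps with $b>c$ do not touch $U$, and for $b=c$ we have $Y=J(T_0)$ over $U$. In Lemma~\ref{lem:old} only the step $K=\emptyset$ touches $U$, and the claim follows by induction on $d$.

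Apply this to $X=J(W,\II_T,1)$ and $E=\emptyset$, with $T_0$ the smooth locus of $T$ and $U=W\setminus(T\setminus T_0)$. Stop just before the blowup of $Z$. The strict transform of $T$ is then the closure of $T_0$, hence a component of the transversal submanifold $Z$.
\end{proof}

\paragraph{The Game.}
Hauser and Schicho reach Theorem~\ref{thm:rees} through a statement on labelled graphs. We had no need for it, but it follows from the induction of Section~\ref{sec:strat}, which is essentially their strategy. We use the definitions of \cite[Section 1]{HS}, including the tacit one that singular nodes have order at least $1$. A reference such as 3.13 means Issue 13 of Rule 3 there.

\begin{prop}[Hauser--Schicho]
Dido can win every quest of Salmagundy strictly, that is, with all centers in its singular set.
\end{prop}

\begin{proof}
We use induction on the dimension $d$. Let $S_K$ be the set of singular nodes below all jibs in $K$. It takes the place of $\Sing X\cap E_K$. After each move, the retract maps the new $S_K$ into the old one (2.3, 3.3, 3.8). A node of $S_K$ of dimension $d-|K|$ is transversal and lies below no further jib, and its blowup empties $S_K$ (1.5, 3.13). With $K=\emptyset$ this settles the quests which have a node of infinite order (1.3), among them those with $d=0$ (1.4).

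If $m$ is a complete monomial factor, 1.9 provides such a node for every heavy $K$, and 3.15 gives the new jib the value $m(K)-1$. So the count in Lemma~\ref{lem:mon} applies, with $m$ in place of $D/c$.

In general Dido starts from $m=0$. As long as $q=\max(\ord-m)$ is positive, she calls the $q$-quotient with respect to $m$. It is tight, and it remains the $q$-quotient with respect to a factor with values in $\frac1B\Z$ (Rule 7 and 8.4). Winning it strictly therefore lowers $q\in\frac1B\N$ or wins the original quest.

To win a tight quest, she first opens, for each set $K$ of its jibs with $S_K\ne\emptyset$, the transversality quest of $K$. In it she releases all jibs, one at a time, and then descends. The resulting quest has dimension $d-1$, and its singular set is and remains $S_K$ (Rules 4, 5, 6, 8). By induction she wins these quests strictly, in the order of Lemma~\ref{lem:old}. A center chosen for $K$ lies below the jibs in $K$. By maximality and 1.2, it is remote from the other original jibs. By 4.4 it is then transversal for the tight quest, and hence for all the quests just opened. It lies in $S_L$ if $L\subseteq K$, and is remote from $S_L$ otherwise. So no quest is given up before its turn, and in the end $S_\emptyset$ is empty.
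\end{proof}

%-------------------------------------------------

\end{document}
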